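\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{claim}[defn]{Claim}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{question}[defn]{Question}

\title{Separating Path Systems for Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of paths in a graph $G$ is a \textbf{separating path system} if no two edges lie on exactly the same paths of the family. Let $f(G)$ be the least size of such a family, and let $f'(G)$ be its analogue for strong separation.

We determine both numbers asymptotically for every $n$-vertex graph whose connectivity $\kappa$ and maximum degree $\Delta$ satisfy $\kappa\Delta\geq n(\log n)^{C}$, where $C$ is an absolute constant. Each is the solution of an explicit degree-constrained counting problem. No regularity or expansion is assumed, and the condition on $\kappa\Delta$ is best possible up to the logarithmic factor. The same formulas hold to within $o(n)$ for every graph of connectivity at least $(\log n)^C$.

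The main idea is to label the edges with sets of colours so that each colour class is a linear forest with evenly spread ends. Such a forest can be joined up through a sparse random subgraph.
\end{abstract}

\section{Introduction}
Separating systems go back to R\'enyi \cite{Renyi}, who asked how few subsets of a ground set suffice to tell all of its elements apart. We consider the version in which the elements are the edges of a graph and the subsets must be paths. It was first studied by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan \cite{FKKLN} and by Balogh, Csaba, Martin and Pluh\'ar \cite{BCMP}.

\begin{defn}
Let $\mathcal S$ be a family of paths in $G$. It \textbf{separates} two edges if some member contains exactly one of them. It \textbf{isolates} an edge $e$ if for every other edge $e'$ some member contains $e$ and avoids $e'$. We write $f(G)$ for the least size of a family that separates all pairs of edges, and $f'(G)$ for the least size of a family that isolates all edges.
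\end{defn}

These are the weak and strong separation numbers, and $f(G)\le f'(G)$. Bonamy, Botler, Dross, Naia and Skokan \cite{BBDNS} proved that $f'(G)\le 19n$ for every graph on $n$ vertices. The constant has since been lowered to $10$ \cite{LXY} and to $7.75$ \cite{CNY}.

The actual values are known in far fewer cases. Wickes \cite{Wickes} showed that $f(K_n)\le(\frac{21}{16}+o(1))n$. Fernandes, Mota and Sanhueza-Matamala \cite{FMS} proved that $f'(K_n)=(1+o(1))n$, and Kontogeorgiou and Stein \cite{KS} reduced the error to a constant. The closest earlier result to ours is also from \cite{FMS}. It states that $f'(G)=(\sqrt{3\alpha+1}-1+o(1))n$ if $G$ is almost $\alpha n$-regular and any two vertices are joined by $\Omega(n^{i})$ paths with $i$ inner vertices, for some bounded $i$. This leaves out irregular graphs, sparse graphs and graphs with sublinear cuts. Even for $K_{a,b}$ there is a range in which Fernandes, Hoppen, Kontogeorgiou, Mota and Peng \cite{FHKMP} give a lower bound that is not known to be tight in general.

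Our aim is to find $f(G)$ and $f'(G)$ under an assumption on connectivity alone. The answer is given by the following parameters.

\begin{defn}\label{budget}
An \textbf{$N$-budget} for $G$ is a map $s\colon E(G)\to\{1,2,3\}$ such that
\begin{description}
\item[(B1)] $\sum_{e\ni v}s(e)\le 2N$ for every vertex $v$;
\item[(B2)] at most $N$ edges have $s(e)=1$, and at most $N^2/2$ edges have $s(e)=2$.
\end{description}
Let $\lambda(G)$ be the least integer $N$ for which $G$ has an $N$-budget. Let $\lambda'(G)$ be the least for which $G$ has an $N$-budget that never takes the value $1$.
\end{defn}

One should think of $s(e)$ as the number of paths that will pass through $e$. If $G$ has maximum degree $\Delta\geq1$, then $\Delta/2\le\lambda\le\lambda'\le\lceil 3\Delta/2\rceil\le2\Delta$. The number $\lambda'$ can be computed in polynomial time, since for a given $N\geq\Delta$ we only have to find a largest subgraph (the edges with $s=3$) in which each vertex $v$ has degree at most $2N-2d(v)$.

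\begin{thm}\label{main}
There is a constant $C$ such that every connected graph $G$ with $n\ge3$ vertices and vertex-connectivity $\kappa$ satisfies
\begin{align*}
\lambda(G)-1\le f(G)&\le\Big(1+\frac{C}{\log n}\Big)\lambda(G)+\frac n\kappa(\log n)^C,\\
\lambda'(G)\le f'(G)&\le\Big(1+\frac{C}{\log n}\Big)\lambda'(G)+\frac n\kappa(\log n)^C.
\end{align*}
\end{thm}

A term of order $n/\kappa$ is necessary (Proposition \ref{sharp}). In the following corollaries $C$ is the same constant and $n\to\infty$.

\begin{cor}\label{asym}
If $\kappa\Delta\ge n(\log n)^{C+1}$, then $f(G)=(1+o(1))\lambda(G)$ and $f'(G)=(1+o(1))\lambda'(G)$. If $\kappa\ge(\log n)^{C+1}$, then $f(G)=\lambda(G)+o(n)$ and $f'(G)=\lambda'(G)+o(n)$, and in particular
\[\Delta\le f'(G)\le\sqrt{n\Delta}+o(n).\]
\end{cor}

Thus a graph of polylogarithmic connectivity needs $(1-o(1))n$ paths for strong separation exactly when it has a vertex of degree $(1-o(1))n$. Evaluating the formulas in two special cases, we replace the connectivity condition of \cite{FMS} by a far weaker one, and show that the lower bound of \cite{FHKMP} is asymptotically tight throughout its range.

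\begin{cor}\label{examples}
\textup{(i)} Fix $\alpha\in(0,1]$. If $G$ is regular of degree $(\alpha+o(1))n$ and $\kappa\ge(\log n)^{C+1}$, then $f(G)$ and $f'(G)$ are both $(\sqrt{3\alpha+1}-1+o(1))n$.

\textup{(ii)} If $b/2\le a\le b$, then $f(K_{a,b})$ and $f'(K_{a,b})$ are both $(\sqrt{6b/a+4}-2+o(1))a$.
\end{cor}

From \cite{FMS} we take the plan of labelling edges with pairs and triples of colours by means of a hypergraph matching, and then treating a leftover of small degree. The new difficulties are that degrees may range from polylogarithmic to linear, and that a path cannot in general be extended by short connections. We deal with the first by letting each vertex use a number of colours proportional to its budget. For the second we join the ends of each colour class in two stages: first locally, until only a few remain, and then through a random subgraph that we call a linker.

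Theorem \ref{main} gives nothing new when $\kappa$ is bounded. In particular it does not decide whether $f(G)\le(1+o(1))n$ for all graphs \cite{FKKLN}, or whether $f'(G)\le 2n$ for all graphs \cite{BBDNS}.

\section{Lower Bound}
The lower bound is a vertex-by-vertex form of the counting arguments in \cite{FKKLN,FMS}.

\begin{lem}\label{lower}
If $G$ has at least two edges, then $f(G)\ge\lambda(G)-1$ and $f'(G)\ge\lambda'(G)$.
\end{lem}
\begin{proof}
A separating family misses at most one edge. After adding that edge as a path, we have $N\le f(G)+1$ paths, and the sets of paths through the edges are distinct and non-empty. Let $s(e)$ be the number of paths through $e$, capped at $3$. Distinctness gives (B2). A path has at most two edges at each vertex, which gives (B1).

Now take $N=f'(G)\geq2$ paths that isolate every edge. Put $s(e)=2$ if $e$ lies on at most two of them, and $s(e)=3$ otherwise. If $e$ lies on only one path, then that path has no other edge. So each path still accounts for at most $2$ at each vertex, and (B1) holds. If there are $r$ such edges, then at most $r+\binom{N-r}2\le N^2/2$ edges have $s(e)=2$.
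\end{proof}

Small cuts give a second obstruction, which budgets do not detect.

\begin{prop}\label{sharp}
Let $1\le\kappa\le d$ and $2\le r\le d$. There is a graph on $n=rd+\kappa$ vertices with connectivity $\kappa$, maximum degree at most $2d$, and $f(G)\ge \frac{rd}{2(\kappa+1)}-1$.
\end{prop}
\begin{proof}
Take a clique $X$ of order $\kappa$ and $r$ further cliques of order $d$. Join each of the latter to $X$ by a matching that covers $X$. The connectivity and the degree bound are immediate. A path visits at most $\kappa+1$ of the $r$ cliques, so it contains at most $(\kappa+1)(d-1)$ of their $r\binom d2$ edges. All but one of these edges must be covered.
\end{proof}

In this example $\lambda'(G)\le4d$, so $f(G)/\lambda'(G)\to\infty$ whenever $\kappa d=o(n)$. Before turning to the upper bound we deduce the corollaries from Theorem \ref{main}.

\begin{proof}[Proof of Corollaries \ref{asym} and \ref{examples}]
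We have $\lambda\ge\Delta/2$ and $\lambda'\ge\Delta$, and the constant budget $s=2$ shows that $\lambda'\le\lceil\sqrt{n\Delta}\rceil$. This gives Corollary \ref{asym}.

Let $G$ be $d$-regular with $d=(\alpha+o(1))n$. Summing (B1) over all vertices gives $3dn-4N-N^2\le2Nn$, which is the lower bound in (i). Conversely, let $N=\lceil(\sqrt{3\alpha+1}-1+\varepsilon)n\rceil$ for a fixed $\varepsilon>0$, so that $N\ge d$. Take a proper edge-colouring with $d+1$ colours. Put $s=2$ on $\max(0,3d-2N+1)$ colour classes and $s=3$ elsewhere. For large $n$ this is an $N$-budget.

For $K_{a,b}$, summing (B1) over the side of size $a$ gives $3ab-2N-N^2/2\le2Na$, which is the lower bound in (ii). Conversely, let $N=\lceil\sqrt{4a^2+6ab}-2a\rceil$, so that $b\le N\le 3b/2$ for large $b$. Put $s=2$ on $3b-2N$ edges at each vertex of that side, spread as evenly as possible over the other side, and $s=3$ elsewhere. This is an $N$-budget.
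\end{proof}

\section{Upper Bound}
From now on $n$ is sufficiently large, $\ell=\lceil\log n\rceil$ with the natural logarithm, and all implied constants are absolute. Linear forests have no isolated vertices. We use two standard inequalities. If $X$ is a sum of independent variables with values in $[0,\tau]$, then Bernstein's inequality gives
\begin{equation}\label{bern}
\mathbb P(|X-\mathbb EX|\ge a)\le2\exp\Big(-\frac{a^2}{2\tau(\mathbb EX+a)}\Big).
\end{equation}
If $X$ is a function of independent variables and the $i$th can change it by at most $c_i$, then McDiarmid's inequality bounds the same probability by $2\exp(-2a^2/\sum c_i^2)$.

\subsection{Linkers}
\begin{defn}
Let $Z\subseteq V(G)$ and $R\subseteq E(G)$. The pair $(Z,R)$ is a \textbf{$t$-linker} if every linear forest in $G-Z$ with at most $t$ components is contained in a path whose other edges all lie in $R$.
\end{defn}

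Random pairs are linkers. This rests on the fact that connectivity survives sampling, due to Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGK,CGGHK} (see also \cite{CHS}). We need to sample vertices and edges together, so we include a proof along their lines. We also use the theorem of Thomas and Wollan \cite{TW} that in a $10t$-connected graph any $t$ disjoint pairs of vertices can be joined by vertex-disjoint paths.

\begin{lem}\label{linker}
Let $G$ be $\kappa$-connected, let $0<p\le1$, and let $t$ be a positive integer with $10t\le\kappa(p/\ell)^7$. Put each vertex in $Z$ and each edge in $R$ independently with probability $p$. Then $(Z,R)$ is a $t$-linker with probability at least $1-n^{-10}$.
\end{lem}
\begin{proof}
Let $\rho=p/(3\ell)$ and $g=\rho^2\kappa/4\geq 10t$. We may assume that $(Z,R)$ contains independent samples $(Z_i,R_i)$, $0\le i\le2\ell$, each taken with probability $\rho$. Fix a set $X$ of fewer than $10t$ vertices. The graph $G'=G-X$ has connectivity at least $\kappa/2$. Except with probability $2n\exp(-\rho^2\kappa/24)$, every vertex $v$ of $G'$ has at least $g$ neighbours in $Z_0\setminus X$ along edges of $R_0$. Assume this, and let $\phi(v)$ be one of them.

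Let $J_i$ be the graph on $(Z_0\cup\dots\cup Z_i)\setminus X$ formed by the edges of $R_0\cup\dots\cup R_i$. Each of its components has at least $g$ vertices and meets $Z_0$. Suppose that $J_i$ is disconnected, let $Q$ be a component, and let $S=\{v:\phi(v)\in Q\}$. Then $S$ contains $Q$ and avoids the other components, so $S$ and its complement in $G'$ both have at least $g$ vertices. By K\H{o}nig's theorem and the connectivity of $G'$, there is a matching of at least $g$ edges between them. Each of these edges lies in $R_{i+1}$ and has both ends in $Z_{i+1}$ with probability $\rho^3$, independently. If one does, then $Q$ merges with another component. So, except with probability $n\exp(-\rho^3g)$, the number of components at least halves.

It follows that, except with probability $n^2\exp(-\rho^5\kappa/24)$, the graph $J_{2\ell}$ is connected, and hence so is the graph formed by $R$ on $Z\setminus X$. Since $\rho^5\kappa\ge t\ell^2/25$, we can take a union bound over the at most $n^{10t}$ sets $X$. Thus with the required probability, $R$ forms a $10t$-connected graph on $Z$, and every vertex of $G$ has at least $10t$ neighbours in $Z$ along $R$. Given a forest, extend its ends to distinct vertices of $Z$ and join these in the required order by the Thomas--Wollan theorem.
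\end{proof}

For the rest of this section we put $t=\lfloor\kappa/\ell^{50}\rfloor$. Linkers already give the upper bound to within logarithmic factors.

\begin{lem}\label{sparse}
Suppose that $\kappa\ge\ell^{50}$, and let $G_0\subseteq G$ have maximum degree at most $D$. Then some family of $O(\ell^2(D+n/t))$ paths of $G$ isolates every edge of $G_0$.
\end{lem}
\begin{proof}
We first decompose any $H\subseteq G_0$ into $O(\ell(D+n/t))$ linear forests with at most $t$ components each. Let $H$ have $m\geq1$ edges, and choose vertex-disjoint paths one at a time. While they cover at most $m/(2D)$ vertices, at least $m/2$ edges avoid them. These edges contain a subgraph of minimum degree at least $m/(2n)$, and hence a further path with at least $m/(2n)$ edges. Stop after $t$ paths, or once more than $m/(2D)$ vertices are covered. The resulting forest has at least $m/(4D+2n/t)$ edges. Removing it and repeating exhausts $H$ in $O(\ell(D+n/t))$ steps.

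Now take $160\ell$ independent pairs $(Z_i,R_i)$ as in Lemma \ref{linker}, with $p=1/2$. Form $H_i$ by keeping each edge of $G_0-Z_i$ independently with probability $1/2$. Given $e\in E(G_0)$ and $e'\ne e$, the probability that $e\in H_i$ and $e'\notin H_i\cup R_i$ is at least $1/32$. So with high probability all the pairs are $t$-linkers, and every such $e,e'$ has a suitable index $i$. Decompose each $H_i$ as above, and extend each forest to a path inside $H_i\cup R_i$.
\end{proof}

\subsection{Main Construction}
The next result follows a given budget on all but a subgraph of small degree. Its proof occupies Section \ref{proof}.

\begin{thm}\label{almost}
Suppose that $\kappa\ge\ell^{50}$ and $\Delta^2\ge n\ell^8$, and let $s$ be an $N$-budget for $G$ with $N\le2\Delta$. There are a subgraph $G_0$ of maximum degree $O(N/\ell^3)$ and a family of at most $(1+O(1/\ell))N+n\ell^{O(1)}/\kappa$ paths with the following properties. Every edge outside $G_0$ with $s(e)\ge2$ is isolated, and any two edges outside $G_0$ with $s(e)=1$ are separated.
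\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are Lemma \ref{lower}. For the upper bounds, bounded values of $n$ are covered by taking $C$ large.

\textbf{Case 1:} $\kappa<\ell^{50}$. Here the bound $f'(G)\le19n$ of \cite{BBDNS} suffices.

\textbf{Case 2:} $\kappa\ge\ell^{50}$ and $\Delta^2<n\ell^8$. Since $\kappa\le\Delta$, we have $\Delta<n\ell^8/\kappa$. Lemma \ref{sparse} with $G_0=G$ gives $f'(G)=O(n\ell^{52}/\kappa)$.

\textbf{Case 3:} $\kappa\ge\ell^{50}$ and $\Delta^2\ge n\ell^8$. Apply Theorem \ref{almost} to a budget attaining $\lambda(G)$ or $\lambda'(G)$. Then isolate the edges of $G_0$ by Lemma \ref{sparse}, using $O(N/\ell+n\ell^{52}/\kappa)$ further paths. An isolated edge is separated from every other edge, so the combined family separates all pairs. If the budget avoids the value $1$, the family isolates every edge.
\end{proof}

The labelling in Theorem \ref{almost} will come from the following theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}, which we state for the parameters we need.

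\begin{thm}\label{egj}
Let $\varepsilon=1/8100$ and let $D$ be sufficiently large. Let $\mathcal H$ be a $9$-uniform hypergraph with degrees at most $D$, codegrees at most $D^{1/2}$, and at most $\exp(D^{\varepsilon^2})$ hyperedges. Given at most $\exp(D^{\varepsilon^2})$ non-negative weight functions on $E(\mathcal H)$, there is a matching $\mathcal M$ such that $\omega(\mathcal M)=(1\pm D^{-\varepsilon})\omega(E(\mathcal H))/D$ for each of these functions $\omega$ that satisfies $\omega(E(\mathcal H))\ge D^{3/2}\max\omega$.
\end{thm}

We use it in fractional form. When hyperedges carry non-negative weights $x$, the \textbf{load} $x(y)$ of a vertex $y$ is the total weight of the hyperedges containing it. The load of a pair of vertices is defined in the same way.

\begin{lem}\label{nibble}
There is a positive integer $b$ for which the following holds. Let $\mathcal H$ be a weighted hypergraph with at most $n^{10}$ vertices and $n^{10}$ hyperedges, each of size between $2$ and $8$. Suppose that every vertex has load at most $1$ and every pair has load at most $\ell^{-b}$. Given at most $n^{10}$ functions $\omega\colon V(\mathcal H)\to[0,\infty)$, there is a matching such that, for each $\omega$, the uncovered vertices have total $\omega$-weight at most
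\[\sum_y\omega(y)\big(1-x(y)+\ell^{-13}\big)+\ell^b\max\omega.\]
\end{lem}
\begin{proof}
Let $D_0=\ell^b$ and $D=D_0+D_0^{2/3}$, with $b$ large. Put $\mu=\sum_y\omega(y)x(y)$. It suffices to cover $\omega$-weight at least $(1-\ell^{-13})\mu$ for each $\omega$ with $\mu\ge D_0\max\omega$, since the bound is trivial for the others. Give each hyperedge the sum of the $\omega$-weights of its vertices.

Keep each hyperedge independently with probability $D_0$ times its $x$-weight, which is at most $1$. By \eqref{bern}, with high probability all degrees are at most $D$, all codegrees are at most $\ell^2$, and for each such $\omega$ the kept hyperedges have $\omega$-weight at least $(1-D_0^{-1/3})D_0\mu\ge8D^{3/2}\max\omega$. Pad each hyperedge with new vertices of its own to make its size $9$, and apply Theorem \ref{egj}. For large $b$ we have $\exp(D^{\varepsilon^2})\ge n^{10}$, and the combined relative error is below $\ell^{-13}$.
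\end{proof}

\subsection{Proof of Theorem \ref{almost}}\label{proof}
Note that $\Delta/2\le N\le2\Delta$, so $N^2\ge n\ell^8/4$ and $N$ exceeds every fixed power of $\ell$. With $b$ as in Lemma \ref{nibble}, put
\[q=\ell^3,\qquad p=q^{-2},\qquad h=\ell^{13},\qquad\eta=1/h,\qquad k=\ell^{b+100},\qquad K=k/\eta.\]
We can afford to discard $O(N/q)$ edges at each vertex. The smaller error $\eta$ will control the ends of the colour classes.

\medskip\noindent\textbf{Step 1: Preparing the graph}

Call a vertex \textbf{heavy} if it lies on at least $N/q$ edges with $s(e)=1$. There are at most $2q$ heavy vertices. Delete the edges joining two heavy vertices, and the edges with $s(e)=1$ that have no heavy end. For heavy $v$, let $\alpha_vN$ be the number of edges with $s(e)=1$ that now remain at $v$. Then $\alpha_v\ge1/(2q)$ and $\sum_v\alpha_v\le1$.

Let $B$ consist of the heavy vertices and the vertices whose degree is now at least $4N/q$. Let $A=V(G)\setminus B$, and delete all edges inside $A$. Write $A_j$ for the set of vertices of $A$ whose current degree lies in $[2^j,2^{j+1})$. For $j=\lfloor\log_2n\rfloor,\dots,0$ in turn, do the following. While some $v\in B$ has at least one and fewer than $N/(q\ell)$ edges to $A_j$, delete those edges and update the sets. Call the final graph $H$.

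\begin{claim}\label{clean}
The deleted edges form a graph of maximum degree $O(N/q)$. Every non-heavy $v\in B$ has $d_H(v)\ge2N/q$. For each $j$, the final set $A_j$ has at most $2^{j+1}nq\ell/N$ neighbours in $H$.
\end{claim}
\begin{proof}
No vertex enters $A_j$ during or after stage $j$. Hence each $v\in B$ is chosen at most once in each of the at most $2\ell$ stages, and loses at most $2N/q$ edges in these stages. The first two statements follow. After stage $j$ the edges at $A_j$ do not change. There are at most $2^{j+1}n$ of them, and each neighbour of $A_j$ lies on at least $N/(q\ell)$.
\end{proof}

Call $u$ \textbf{ordinary} if it is not heavy and $d_H(u)\ge K$. All non-heavy vertices of $B$ are ordinary.

\medskip\noindent\textbf{Step 2: Colours, labels and random choices}

Let $M$ be the least multiple of $q^2$ with $M\ge(1+5/q)N$. Divide a set of $M$ colours equally among the cells of a $q\times q$ array. A \textbf{label} is one of the following:
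\begin{itemize}
\item a single colour;
\item two colours in different rows and different columns;
\item three colours in the same row and in three different columns.
\end{itemize}
No label of size $2$ is contained in a label of size $3$. Let $T_i$ be the number of labels of size $i$. Then $T_i\ge M^i/(10q^2)$, and by symmetry each colour lies in $iT_i/M$ of them. We have $T_2=(1-1/q)^2M^2/2\ge N^2/2$ and $T_3\ge nN\ge e(G)$. So for $i=2,3$, at most $T_i$ edges have $s(e)=i$.

Independently for each edge of $G$, put it in one of the disjoint sets $R_1,\dots,R_q$, with probability $p$ each, or in none of them. Let $R=\bigcup_jR_j$ and $H'=H-R$. With high probability,
\begin{description}
\item[(R1)] $R$ has maximum degree at most $2\Delta/q$, and $d_{H'}(u)\ge d_H(u)/2$ for every ordinary $u$.
\end{description}
Let $w(v)$ be the sum of $s(e)$ over the edges of $H'$ at $v$. Put $p_v=1-1/q$ if $v$ is heavy, and $p_v=(w(v)+k)/(2M)$ otherwise. By (B1) we always have $p_v\le1-1/q$. Given (R1), we also have $p_v\ge1/(4q)$ for every $v\in B$.

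Independently for each vertex $v$ and colour $c$, choose a \textbf{state} as follows. For each $i\in\{1,\dots,h\}$, with probability $p_v/h$ the vertex lies in \textbf{layer} $i$ of $c$; in these cases it is \textbf{active} in $c$. For each $i\in\{0,\dots,q-1\}$, with probability $p$ it lies in the set $Z_{c,i}$. Otherwise it is idle. Also, independently, each colour chooses an \textbf{owner}, which is the heavy vertex $v$ with probability $\alpha_v$, and is nobody with the remaining probability.

The sets $Z_{c,i}$ are independent of $R_1,\dots,R_q$. By Lemma \ref{linker} and \eqref{bern}, with high probability the following hold for every colour $c$, where $j$ is the column of $c$.
\begin{description}
\item[(R2)] The pair $(Z_{c,0},R_j)$ is a $t$-linker.
\item[(R3)] For each $i$, every ordinary $u$ has at least $p^2d_H(u)/2$ neighbours $z\in Z_{c,i}$ in $H$ with $uz\in R_j$.
\end{description}

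\medskip\noindent\textbf{Step 3: Labelling the edges}

In this step probabilities are conditional on any choice of $R_1,\dots,R_q$ that satisfies (R1). We will only give an edge colour $c$ if it joins consecutive layers of $c$. Layers are a familiar way to exclude cycles in work on linear arboricity; see \cite{FFJ}.

A vertex that is active in $c$ has an upper and a lower \textbf{slot} of colour $c$. The upper slots in layer $h$ and the lower slots in layer $1$ are called \textbf{outer}. An edge between layers $i$ and $i+1$ \textbf{needs} the upper slot of its end in layer $i$ and the lower slot of its end in layer $i+1$. The upper slot of colour $c$ at the owner of $c$, if there is one, is \textbf{special}. We say that $c$ \textbf{fits} an edge $e$ of $H'$ if $e$ joins consecutive layers of $c$, and needs a special slot precisely when $s(e)=1$.

For $e=uv$ the probability of this is $\pi_e=\beta_e(h-1)p_up_v/h^2$. Here $\beta_e=2$ if $e$ has no heavy end. If $v$ is heavy, then $\beta_e=\alpha_v$ when $s(e)=1$, and $\beta_e=2-\alpha_v$ otherwise. Let $\xi_c(e)=1/\pi_e$ if $c$ fits $e$, and $\xi_c(e)=0$ if not. For fixed $e$ these variables are independent and have mean $1$. Every edge $e=uv$ of $H'$ has an end $v\in B$, and $p_u\ge k/(2M)$. Therefore
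\begin{equation}\label{xi}
\xi_c(e)\le16q^2h/p_u\le\delta M,\qquad\text{where }\delta=32q^2h/k.
\end{equation}

Define a hypergraph $\mathcal H$ whose vertices are the edges of $H'$, the slots, and the labels of sizes $2$ and $3$. Take an edge $e$ and a label $L$ of size $s(e)$, all of whose colours fit $e$. The corresponding hyperedge consists of $e$, the $2|L|$ slots that $e$ needs in these colours, and also $L$ itself if $|L|\ge2$. Its weight is
\[x(e,L)=\frac{1-10\eta}{T_{s(e)}}\prod_{c\in L}\xi_c(e).\]

\begin{claim}\label{loads}
With high probability all of the following hold.
\begin{enumerate}
\item[\textup{(i)}] Every edge of $H'$ has load between $1-O(\eta)$ and $1$.
\item[\textup{(ii)}] Every slot has load at most $1$. At ordinary vertices, every slot that is not outer has load at least $1-O(\eta)$.
\item[\textup{(iii)}] Every label of size $2$ or $3$ has load at most $1$.
\item[\textup{(iv)}] Every pair of vertices of $\mathcal H$ has load at most $\ell^{-b}$.
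\end{enumerate}
\end{claim}
\begin{proof}
By \eqref{bern}, a sum of independent terms in $[0,\ell^{-30}]$ with mean at most $10$ is within $\eta$ of its mean, except with probability $\exp(-\Omega(\ell^4))$. We apply this to polynomially many sums.

(i) By \eqref{xi}, for every edge $e$ and every cell, the average of $\xi_c(e)$ over the cell is $1\pm\eta$. A label is obtained by choosing an admissible set of cells and then one colour from each. Hence, with $i=s(e)$, for every colour $c$ we have
\begin{equation}\label{cells}
\frac1{T_i}\sum_{|L|=i}\ \prod_{c'\in L}\xi_{c'}(e)=(1\pm\eta)^i,\qquad
\frac1{T_i}\sum_{|L|=i,\ L\ni c}\ \prod_{c'\in L\setminus\{c\}}\xi_{c'}(e)=(1\pm\eta)^{i-1}\frac iM.
\end{equation}
The first equation gives (i).

(ii) For a slot $y$ of colour $c$ at $v$, let $S(y)$ be the sum of $s(e)\xi_c(e)/M$ over the edges that need $y$. By \eqref{cells}, the load of $y$ is $(1-10\eta)(1\pm\eta)^2S(y)$. Outer slots have load $0$, so suppose that $y$ is not outer. Condition on the owners, and on the states of $v$ and of the heavy vertices. Edges from $v$ to heavy vertices contribute at most $6q\delta\le\eta$ to $S(y)$. The remaining terms are independent, and each is at most $3\delta$.

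If $v$ is not heavy, their sum has mean
\[\frac h{h-1}\cdot\frac{w^*}{2Mp_v}=\frac h{h-1}\cdot\frac{w^*}{w(v)+k},\qquad\text{where }w(v)-6q\le w^*\le w(v).\]
If $v$ is ordinary then $w(v)\ge K/2$, so this mean is $1-O(\eta)$ or more. If $v$ is heavy, the relevant edges have total budget at most $\alpha_vN$ when $y$ is special, and at most $(2-\alpha_v)N$ when it is not. In both cases the mean is at most $\frac h{h-1}\cdot\frac N{Mp_v}\le\frac h{h-1}$. So $S(y)\le1+4\eta$ for all slots, and (ii) follows.

(iii) Fix $L$ of size $i\in\{2,3\}$, and let $Y=T_i^{-1}\sum_{s(e)=i}\prod_{c\in L}\xi_c(e)$. Then $\mathbb EY\le1$. Let $Y'$ be the conditional expectation of $Y$ given the owners and the states of the vertices of $B$. By \eqref{xi}, an edge inside $B$ has $\xi_c(e)\le64q^3h$, while for an edge with an end in $A$ the conditional mean of $\xi_c(e)$ is at most $32q^2$. So each edge contributes at most $W/T_i$ to $Y'$, where $W=(64q^3h)^3$.

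Changing the states of $v\in B$ affects only the edges at $v$. Changing the owner of one of the $i$ colours of $L$ affects at most $2\Delta$ edges. The resulting bounds on the change in $Y'$ are each $O(Wq^2/M)$, and they sum to $O(W)$. As $M\ge\sqrt n$, McDiarmid's inequality gives $Y'\le1+\eta$, except with probability $\exp(-n^{1/3})$.

Under the same conditioning, $Y$ is a constant plus a sum of independent terms, one for each $u\in A$. Since $d_{H'}(u)\le2Mp_u$, $Mp_u\ge k/2$ and $i\geq 2$, each term is at most
\[d_{H'}(u)(16q^2h/p_u)^i/T_i=O(q^8h^3/k)\le\ell^{-30}.\]
Hence $Y\le1+2\eta$, which gives (iii).

(iv) We use \eqref{xi}, \eqref{cells} and $S(y)\le2$. An edge and a label of size $i$ have load at most $(\delta M)^i/T_i\le10q^2\delta$. An edge and a slot have load at most $6\delta$. The same holds for two slots at different vertices, as they determine the edge. A slot $y$ and a label of size $i\ge2$ have load at most $MS(y)(\delta M)^{i-1}/T_i\le20q^2\delta$.

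It remains to consider two slots $y,y'$ at one vertex, necessarily of different colours $c,c'$. By the estimate for cell averages, the hyperedges that contain both slots and a given edge $e$ have total weight at most $20q\,\xi_c(e)\xi_{c'}(e)/M^2$. Summing over $e$ gives at most $20q\delta S(y)$. All of these bounds are $O(q^2\delta)\le\ell^{-b}$.
\end{proof}

For a colour $c$ and a vertex $z$, let $\omega_{c,z}$ give weight $1/d_H(u)$ to both slots of colour $c$ at each ordinary $u\in N_H(z)$ that is active in $c$. These weights are at most $1/K$. For ordinary $u$ we have $p_u\le2d_H(u)/M$, and $\Delta\le2M$. So the total weight has mean at most $8$, and the weight of the outer slots has mean at most $8\eta$. With high probability they are at most $9$ and $9\eta$ respectively, for all $c$ and $z$.

Fix an outcome with these bounds that satisfies (R1)--(R3) and Claim \ref{loads}. Apply Lemma \ref{nibble} with the functions $\omega_{c,z}$ and, for each vertex $v$, the indicator function of the edges of $H'$ at $v$. The matching gives labels to some of the edges of $H'$. Let $G_0$ consist of all the other edges of $G$, and let $F_c$ consist of the edges whose label contains $c$.

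At each vertex, at most $O(\eta\Delta)+\ell^b$ edges of $H'$ are unlabelled. By Claim \ref{clean} and (R1), the graph $G_0$ therefore has maximum degree $O(N/q)$, as required. No label is used twice: for sizes $2$ and $3$ the label is a vertex of $\mathcal H$, and each colour has at most one special slot. In $F_c$ every vertex has at most one edge to the layer above and one to the layer below, so $F_c$ is a linear forest.

Let $U_c$ be the set of ordinary vertices that are ends of paths of $F_c$. Each of them has an uncovered slot of colour $c$. So for every vertex $z$,
\begin{equation}\label{spread}
\sum_{u\in U_c\cap N_H(z)}\frac1{d_H(u)}\le O(\eta)+\frac{\ell^b}K\le\frac{p^2}4.
\end{equation}

\medskip\noindent\textbf{Step 4: Joining the forests into paths}

The forests may still have too many components for a linker. We first join ends through common neighbours in the sets $Z_{c,i}$. Joining paths through a random reservoir in this way is an idea used for regular graphs by Montgomery, M\"uyesser, Pokrovskiy and Sudakov \cite{MMPS}. Here \eqref{spread} and Claim \ref{clean} take the place of regularity.

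\begin{claim}\label{join}
Let $c$ be a colour in column $j$. By adding edges of $R_j$ we can extend $F_c$ to a linear forest that avoids $Z_{c,0}$, has no new ends, and has only $O(\ell^{17}n/N)$ ends in $U_c$.
\end{claim}
\begin{proof}
We work in rounds $i=1,\dots,q-1$. In round $i$, the \textbf{candidates} of $u\in U_c$ are the neighbours in $Z_{c,i}$ counted by (R3). No candidate lies on the forest when the round starts. As long as two vertices $u,u'\in U_c$ are ends of different components and share an unused candidate $z$, add the edges $uz$ and $zu'$. This keeps a linear forest and creates no new ends.

Let $m_i$ be the number of ends in $U_c$ after round $i$, with $m_0=|U_c|$. Let $X$ be the set of vertices used in round $i$, so that $|X|=(m_{i-1}-m_i)/2$. Call a remaining end $u\in U_c$ \textbf{blocked} if more than half of its candidates lie in $X$. In that case $|N_H(u)\cap X|\ge p^2d_H(u)/4$. By \eqref{spread}, the number of blocked ends is at most
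\[\frac4{p^2}\sum_{z\in X}\ \sum_{u\in U_c\cap N_H(z)}\frac1{d_H(u)}\le|X|.\]

Every other remaining end $u\in U_c$ has at least $p^2d_H(u)/4$ unused candidates. An unused vertex is a candidate of at most two remaining ends, since otherwise the round would continue. By Claim \ref{clean}, there are thus at most $4nq/(p^2N)$ unblocked ends in $B$, and at most $16nq\ell/(p^2N)$ in each of the at most $2\ell$ degree classes of $A$. So there are at most $m^*=O(\ell^{17}n/N)$ unblocked ends in all.

Hence $m_i\le m^*+(m_{i-1}-m_i)/2$, that is, $m_i-m^*\le(m_{i-1}-m^*)/3$. Since $3^{q-1}\ge n$, at most $m^*+1$ ends of $U_c$ survive the last round.
\end{proof}

Each forest has at most $2q$ heavy ends. A vertex with $d_H(u)<K$ is an end in at most $3K$ forests. So the $M$ extended forests have $O(\ell^{17}n+qM+Kn)=O(Kn)$ components altogether. Split the components of each forest into as few groups of at most $t$ as possible, and extend each group to a path by (R2). The number of paths is at most
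\[M+O(Kn/t)\le(1+O(1/\ell))N+n\ell^{O(1)}/\kappa.\]
For a colour $c$ in column $j$, the paths obtained from $c$ cover $F_c$ and lie inside $F_c\cup R_j$.

Let $e$ have a label $L$ of size at least $2$. For each $c\in L$ choose a path obtained from $c$ that contains $e$, and suppose that an edge $e'$ lies on all of the chosen paths. The forests $F_c$ avoid $R$, the colours of $L$ lie in different columns, and the sets $R_j$ are disjoint. Therefore $e'\notin R$. It follows that $e'$ has a label containing $L$. This label must equal $L$, so $e'=e$. Thus $e$ is isolated.

Finally, two edges with labels of size $1$ have different colours, and neither lies in $R$. A path obtained from the colour of the first and containing it therefore avoids the second. This completes the proof of Theorem \ref{almost}.\qed

\medskip
The exponent $C$ given by this proof is very large, and Proposition \ref{sharp} does not show that any logarithm is needed.

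\begin{question}
Do $f(G)=\lambda(G)+o(n)$ and $f'(G)=\lambda'(G)+o(n)$ hold whenever the connectivity of $G$ tends to infinity?
\end{question}

\end{document}
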